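\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Sparse Bernoulli Matrices without Expanders]{Robust Sparse Recovery with Sparse Bernoulli Matrices without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sparse binary measurement matrices are cheap to store and to apply. Abdalla proved that an $m\times n$ matrix with i.i.d.\ Bernoulli $p$ entries has the $\ell_1$ robust nullspace property of order $s$ with high probability whenever $p\le c/s$ and $m\ge C(\log n)/p$. His proof extends the theory of lossless expanders to irregular graphs.

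We give a self-contained proof of about one page, with explicit constants and no graph theory. It combines an inequality for a single row with a known symmetrization argument on the $\ell_1$ ball. As a by-product, we show that $O(s\log\frac{en}{s}+\frac{\log n}{p})$ measurements suffice for every $p\le\frac12$ when $s=o(n)$, which is the order conjectured by Abdalla.
\end{abstract}

\maketitle

\section{Introduction}
Compressed sensing \cite{CRT,Donoho} seeks to reconstruct a nearly $s$-sparse vector $x\in\R^n$ from $m\ll n$ noisy measurements $y=Ax+\xi$. If $\|\xi\|_1\le\eta$, a standard decoder is
\begin{equation}\label{eq:BP}
\hat x\in\arg\min_z\|z\|_1\quad\text{subject to}\quad\|Az-y\|_1\le\eta .
\end{equation}
It succeeds for all $x$ as soon as $A$ has the robust nullspace property, recalled in Section \ref{sec:prelim}. This property requires order $s\log\frac{en}{s}$ rows, and dense subgaussian matrices attain that order \cite{FR}. Berinde, Gilbert, Indyk, Karloff and Strauss \cite{BGIKS} showed that certain sparse matrices attain it too, namely adjacency matrices of left regular lossless expanders.

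\subsection{Sparse Bernoulli Matrices}
The simplest model of a sparse binary matrix has independent entries, equal to one with probability $p$ and to zero otherwise. We call it a Bernoulli $p$ matrix. Kueng and Jung \cite{KJ} analysed it by the small ball method and asked what happens as $p\to0$. Jeong, Li, Plan and Yilmaz \cite{JLPY} reduced the sufficient number of rows to order $\frac sp\log\frac{en}{s}$ for $p\le\frac12$. Abdalla \cite{Abdalla} then proved that the correct order for $p\le c/s$ is $\frac{\log n}{p}$.

His proof introduces quasi-regular lossless expanders and has two parts. The first controls the column degrees and the expansion of every small set of columns, by Chernoff estimates and a union bound over these sets. The second adapts the expander argument of \cite{BGIKS} and \cite[Chapter 13]{FR} to unequal degrees. It takes two edge counting lemmas, two norm estimates (one by summation by parts), and a decomposition of the sorted vector into blocks. We know of no other proof. This leads to the following question.

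\medskip
(Q): Can the robust nullspace property of a sparse Bernoulli matrix be obtained directly from the independence of its entries, without establishing expansion?

\subsection{Main Results}
We answer (Q) by giving a short proof of Abdalla's theorem in the following explicit form.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $A\in\{0,1\}^{m\times n}$ be a Bernoulli $p$ matrix with $0<p\le\frac1{2s}$, and let $0<\delta<\frac12$. With probability at least $1-2ne^{-\delta^2mp/16}$, all $v\in\R^n$ and all $S\subset[n]$ with $|S|\le s$ satisfy
\begin{equation}\label{eq:main}
(1-sp-\delta)\|v_S\|_1\le\delta\|v_{S^c}\|_1+\frac{\|Av\|_1}{pm}.
\end{equation}
In particular, let $K>1$ and $m\ge576K\frac{\log n}{p}$. Then, with probability at least $1-2/n^{K-1}$, the matrix $A$ has the $\ell_1$ robust nullspace property of order $s$ with respect to the $\ell_1$ norm, with $\rho=\frac12$ and $\tau=\frac3{pm}$.
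\end{theorem}

The second assertion is \cite[Theorem 1]{Abdalla} with
\[
(c_1,c_2,c_3,c_4,c_5,c_6)=(\tfrac12,\,2,\,K,\,\tfrac12,\,\tfrac13,\,576).
\]
(The quantity $c_2/n^{c_3-1}$ printed there is the probability of failure, as its proof shows.) For $p=\frac1{2s}$ it requires $m\ge1152Ks\log n$. Decreasing $\delta$ makes $\rho$ as small as desired, which is useful for the application to nonnegative recovery in \cite[Section 5]{Abdalla}.

The proof bounds $\E\|Av\|_1$ from below, and then shows that $\|Av\|_1$ falls short of its mean by at most $\delta pm\|v\|_1$, simultaneously for all $v$. This deviation estimate is not new. It arose in dictionary learning \cite{SWW,LV}, where it was proved, up to constants, by Adamczak \cite[Proposition 2.1]{Adamczak}. B{\l}asiok and Nelson \cite{BN} independently treated the same process by chaining. We follow Adamczak's use of symmetrization and contraction, a scheme that is also familiar for Gaussian matrices \cite[Section 5]{Vershynin}. We prove both steps in full. This is quick because a one-sided bound suffices, and contraction for the absolute value then amounts to ordering two numbers.

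In dictionary learning the deviation is compared with a lower bound on the mean in terms of $\|v\|_1$, which requires more rows than columns. Our observation is that the mean is also at least $\frac12pm\|v_S\|_1$, whatever $v$ looks like outside $S$. The nullspace property tolerates a small error proportional to $\|v\|_1$, so these two estimates already prove it.

The method is not confined to $p\lesssim1/s$, where lossless expansion is available.

\begin{theorem}\label{thm:allp}
There is an absolute constant $C$ with the following property. Let $s\in[n]$, let $p,\gamma\in(0,\frac12]$, and suppose that
\[
m\ge C\max\Big\{s\log\frac{en}{\gamma s},\ \frac1p\log\frac n\gamma\Big\}.
\]
Then, with probability at least $1-\gamma$, an $m\times n$ Bernoulli $p$ matrix has the $\ell_1$ robust nullspace property of order $s$ with respect to the $\ell_1$ norm, with $\rho=\frac12$ and $\tau=\frac{16}{pm}\max\{1,\sqrt{sp}\}$.
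\end{theorem}

\subsection{Organisation of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:proof} contains the entire proof of Theorem \ref{thm:main}. Section \ref{sec:phase}, which is not needed for that proof, establishes Theorem \ref{thm:allp} and relates it to Abdalla's conjecture.

\section{Preliminaries \& Background}\label{sec:prelim}
Throughout, $s$ is a positive integer, $[n]=\{1,\dots,n\}$ and $t_+=\max\{t,0\}$. The vector $v_S$ agrees with $v$ on $S$ and vanishes elsewhere, $e_j$ is the $j$-th coordinate vector, and $B_1^n$ is the unit ball of the $\ell_1$ norm. The symbol $\lesssim$ hides an absolute constant.

\begin{definition}[\cite{FR}]
A matrix $A\in\R^{m\times n}$ has the $\ell_1$ robust nullspace property of order $s$ with respect to the $\ell_1$ norm, with parameters $0<\rho<1$ and $\tau>0$, if
\[
\|v_S\|_1\le\rho\|v_{S^c}\|_1+\tau\|Av\|_1\qquad\text{for all }v\in\R^n\text{ and }|S|\le s.
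\]
\end{definition}

Under this property, the error $\|\hat x-x\|_1$ in \eqref{eq:BP} is at most $C_\rho(\sigma_s(x)_1+\tau\eta)$, where $\sigma_s(x)_1$ is the $\ell_1$ distance from $x$ to the $s$-sparse vectors \cite[Section 4.3]{FR}.

From now on, $A$ is a Bernoulli $p$ matrix with rows $\ba_1,\dots,\ba_m$, and $\ba$ is distributed as one row. Let $\varepsilon_1,\dots,\varepsilon_m$ be uniform random signs, independent of each other and of everything else. For a nonempty bounded set $T\subset\R^n$, put
\[
\mu(v):=\E|\ip{\ba}{v}|,\qquad
Z_T:=\sup_{v\in T}\big(m\mu(v)-\|Av\|_1\big),\qquad
\bh:=\sum_{i=1}^m\varepsilon_i\ba_i .
\]
Note that $m\mu(v)=\E\|Av\|_1$. All our random variables take finitely many values.

\section{The symmetrization argument}\label{sec:proof}
We begin with a single row. The coordinates outside $S$ may cancel an entry $v_j$, but then they are themselves visible when the row misses $S$.

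\begin{lemma}\label{lem:row}
If $p\le\frac1{2s}$ and $|S|\le s$, then $\mu(v)\ge p(1-sp)\|v_S\|_1$ for all $v\in\R^n$.
\end{lemma}

\begin{proof}
Let $k=|S|$ and $w=p(1-p)^{k-1}\ge p(1-sp)$. For each $j\in S$, the event $\ba_S=e_j$ has probability $w$. The event $\ba_S=0$ has probability $(1-p)^k\ge kw$, because $kp\le\frac12\le1-p$. Condition on $\ba_{S^c}$ and write $z=\ip{\ba}{v_{S^c}}$. These $k+1$ disjoint events give
\[
\E\big[\,|\ip{\ba}{v}|\ \big|\ \ba_{S^c}\big]\ge w\sum_{j\in S}\big(|z+v_j|+|z|\big)\ge w\|v_S\|_1.\qedhere
\]
\end{proof}

Next we replace the deviation $Z_T$ by the supremum of a linear function. This is a special case of the classical symmetrization and contraction principles; compare \cite[Lemma 6.3 and Theorem 4.12]{LT}.

\begin{lemma}\label{lem:sym}
If $\Phi:\R\to\R$ is convex and nondecreasing, then
\[
\E\Phi(Z_T)\le\E\Phi\Big(2\sup_{v\in T}\ip{\bh}{v}\Big).
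\]
\end{lemma}

\begin{proof}
Let $\ba_1',\dots,\ba_m'$ be the rows of an independent copy of $A$. Then
\begin{align*}
\E\Phi(Z_T)&\le\E\Phi\Big(\sup_{v\in T}\sum_i\varepsilon_i\big(|\ip{\ba_i'}{v}|-|\ip{\ba_i}{v}|\big)\Big)\\
&\le\E\Phi\Big(2\sup_{v\in T}\sum_i\varepsilon_i|\ip{\ba_i}{v}|\Big).
\end{align*}
The first line without the signs is Jensen's inequality. The signs may be inserted because exchanging $\ba_i$ and $\ba_i'$ preserves the joint law. For the second line, bound the supremum by the sum of two identically distributed suprema $U,U'$, and use $\Phi(U+U')\le\frac12\Phi(2U)+\frac12\Phi(2U')$.

We now erase the absolute values one at a time. Condition on everything except $\varepsilon_i$. The argument of $\Phi$ has the form $\sup_T(f+\varepsilon_i|g|)$, where $g(v)=2\ip{\ba_i}{v}$ and $f$ collects the other terms. With $M_\pm=\sup_T(f\pm g)$, we have
\[
\sup_T(f+|g|)=\max\{M_+,M_-\},\qquad\sup_T(f-|g|)\le\min\{M_+,M_-\}.
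\]
Thus the average over $\varepsilon_i$ is at most $\frac12\Phi(M_+)+\frac12\Phi(M_-)$, which is the same average with $g$ in place of $|g|$. Doing this for $i=1,\dots,m$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each coordinate $h_j=\sum_i\varepsilon_iA_{ij}$ of $\bh$ is a sum of independent symmetric variables. For $0<\theta\le1$ we have $\cosh\theta\le1+\theta^2$, and so
\begin{equation}\label{eq:mgf}
\E e^{\theta|h_j|}\le2\,\E e^{\theta h_j}=2(1-p+p\cosh\theta)^m\le2e^{mp\theta^2}.
\end{equation}
Take $T=B_1^n$, so that $\sup_{v\in T}\ip{\bh}{v}=\max_j|h_j|$. Lemma \ref{lem:sym} with $\Phi(t)=e^{\theta t/2}$ gives
\[
\E e^{\theta Z_T/2}\le\E\max_je^{\theta|h_j|}\le2ne^{mp\theta^2}.
\]
By Markov's inequality with $\theta=\delta/4$, we get $\Prob(Z_T>\delta pm)\le2ne^{-\delta^2mp/16}$. Outside this event, homogeneity and Lemma \ref{lem:row} yield, for all $v$ and all $|S|\le s$,
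\[
\|Av\|_1\ge m\mu(v)-\delta pm\|v\|_1\ge pm\big((1-sp)\|v_S\|_1-\delta\|v\|_1\big).
\]
This is \eqref{eq:main}. For the second assertion take $\delta=\frac16$, so that $1-sp-\delta\ge\frac13$ and $\delta^2/16=1/576$.
\end{proof}

\section{Larger $p$ \& Phase Transition}\label{sec:phase}
Abdalla showed that order $s\log\frac{en}{s}+\frac{\log n}{p}$ rows are necessary for $p\le\frac12$, and conjectured that this order is sufficient \cite[Proposition 2 and Conjecture 1]{Abdalla}. With $\gamma=\frac s{en}$, the hypothesis of Theorem \ref{thm:allp} follows from
\[
m\ge2C\max\Big\{s\log\frac{en}{s},\ \frac{\log(en)}{p}\Big\}.
\]
Hence the conjectured order suffices with probability at least $1-\frac{s}{en}$, which tends to one when $s=o(n)$. The conjecture also predicts that the constant in front of $\frac{\log n}{p}$ can be any number greater than one. We do not prove that part.

The only new ingredient is a finer lower bound on $\mu$. It uses two standard devices: splitting a vector into an $\ell_1$ part and an $\ell_2$ part, as in \cite{MS}, and the fourth moment proof of Khintchine's inequality. Like Lemma \ref{lem:row}, it is an elementary instance of the comparison between independent and disjoint sums \cite{JS}.

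\begin{lemma}\label{lem:split}
Let $p\le\frac12$. Every $v\in\R^n$ is a sum $x+y$ of disjointly supported vectors with $\|x\|_1\le2\mu(v)/p$ and $\|y\|_2\le5\mu(v)/\sqrt p$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(v)$ and $r=\lfloor\frac1{2p}\rfloor\ge\frac1{4p}$. Let $x$ retain the $\min\{r,n\}$ entries of $v$ of largest modulus, and let $y=v-x$. Lemma \ref{lem:row}, with $r$ in place of $s$, gives $\|x\|_1\le2\mu/p$. Consequently $\|y\|_\infty\le\|x\|_1/r\le8\mu$.

Let $\ba'$ be an independent copy of $\ba$, and put $X=\ip{\ba-\ba'}{y}$. Its variance is $\sigma^2=2p(1-p)\|y\|_2^2\ge p\|y\|_2^2$. Since $\ip{\ba-\ba'}{x}$ is centred and independent of $X$, Jensen's inequality gives $\E|X|\le\E|\ip{\ba-\ba'}{v}|\le2\mu$. The coordinates of $\ba-\ba'$ are independent, centred and $\{0,\pm1\}$-valued, so $\E X^4\le3\sigma^4+\|y\|_\infty^2\sigma^2$. By H\"older's inequality,
\[
\sigma^6\le(\E|X|)^2\,\E X^4\le12\mu^2\sigma^4+256\mu^4\sigma^2 .
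\]
As $\frac{12}{25}+\frac{256}{625}<1$, this forces $\sigma\le5\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allp}]
If $sp\le\frac12$, apply Theorem \ref{thm:main} with $\delta=\frac16$. Assume now that $sp>\frac12$, and put $L=\sqrt{s/p}$, so that $1/p\le\sqrt2L$. For $|S|\le s$, Lemma \ref{lem:split} gives
\begin{equation}\label{eq:head}
\|v_S\|_1\le\|x\|_1+\sqrt s\,\|y\|_2\le8L\mu(v).
\end{equation}

Let $T=\{v:\mu(v)\le1,\ \|v\|_1\le24L\}$. We claim that the event $Z_T\le m/2$ implies the required nullspace property. There is nothing to check unless $\|v_S\|_1>\frac12\|v_{S^c}\|_1$. In that case $\|v\|_1<3\|v_S\|_1\le24L\mu(v)$, so $v/\mu(v)\in T$ and $\|Av\|_1\ge m\mu(v)/2$. Then \eqref{eq:head} gives $\|v_S\|_1\le\frac{16L}{m}\|Av\|_1\le\tau\|Av\|_1$, as claimed.

It remains to bound $\Prob(Z_T>m/2)$. For $0<\theta\le1$, let $R_\theta$ be the Euclidean norm of the vector with coordinates $(|h_j|-2mp\theta)_+$. By the Cauchy--Schwarz inequality,
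\begin{equation}\label{eq:threshold}
\ip{\bh}{u}\le2mp\theta\|u\|_1+R_\theta\|u\|_2\qquad(u\in\R^n).
\end{equation}
Moreover, \eqref{eq:mgf} and the inequality $t_+^2\le e^t$ give
\begin{equation}\label{eq:R}
(\theta\,\E R_\theta)^2\le\sum_j\E e^{\theta|h_j|-2mp\theta^2}\le2ne^{-mp\theta^2}.
\end{equation}
Set $\alpha=\frac1{416}$ and $\beta=\alpha/\sqrt{sp}\le1$. Split $v\in T$ as in Lemma \ref{lem:split}. Then $\|x\|_2\le\|x\|_1\le2/p$, $\|y\|_1\le24L$ and $\|y\|_2\le5/\sqrt p$. Apply \eqref{eq:threshold} to $x$ with $\theta=\alpha$ and to $y$ with $\theta=\beta$. Since $4\alpha+48\alpha=\frac18$, we obtain
\[
\sup_{v\in T}\ip{\bh}{v}\le\frac m8+\frac{2R_\alpha}{p}+\frac{5R_\beta}{\sqrt p}.
\]
Markov's inequality, Lemma \ref{lem:sym} with $\Phi(t)=(t-\frac m4)_+$, and \eqref{eq:R} now yield
\begin{align*}
\Prob\Big(Z_T>\frac m2\Big)\le\frac4m\,\E\Phi(Z_T)
&\le\frac{16\,\E R_\alpha}{mp}+\frac{40\,\E R_\beta}{m\sqrt p}\\
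&\lesssim\frac{\sqrt n}{mp}\,e^{-\alpha^2mp/2}+\frac{\sqrt{ns}}{m}\,e^{-\alpha^2m/(2s)}.
\end{align*}
If $C\ge2/\alpha^2$, the two exponentials are at most $\gamma/n$ and $\gamma s/n$, respectively. Since $mp\ge C\log2$ and $m\ge Cs$, the probability is $\lesssim\gamma/C$. It is therefore at most $\gamma$ when $C$ is large enough.
\end{proof}

\section{Conclusion}
The robust nullspace property of a sparse Bernoulli matrix follows from the first absolute moment of one row and the size of $n$ randomly signed column sums. The same two quantities give the optimal order of the number of measurements for all $p\le\frac12$ when $s=o(n)$. The sharp constant in front of $\frac{\log n}{p}$ is not determined by this argument.

\end{document}
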